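# Constraining $f(Q,\mathcal L_m)$ gravity for arbitrary redshift-dependent pressure: An exact stability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which expansion histories $f(Q,\mathcal L_m)$ gravity can produce stably, for an arbitrary function $f$ and any number of barotropic fluids. We work on the flat FLRW branch with $Q=6H^2$ and reduce the scalar action exactly, with no quasi-static approximation. Whenever $f_Q$ varies in time, the linear spectrum contains a ghost, and an arbitrarily small change of the background connection produces a gradient instability. Consequently, an expansion history has a stable realization if and only if $\dot H<0$ and the effective pressure does not decrease with redshift. Every stable model obeys the sharp bound $(1+z_{tr})^3\le(1-2q_0)/(1+q_0)$, and none gives the phantom crossing favoured by DESI DR2. For $p(z)=\alpha+\beta z/(1+z)$, stability requires $\beta\ge0$. For a single fluid, a Jeans criterion further limits $\beta/3H_0^2$ to a few parts in $10^6$.

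## 1 Introduction

Type Ia supernovae show that the expansion of the Universe is accelerating [1]. The $\Lambda$CDM model describes this well but does not explain the size of $\Lambda$. Moreover, DESI DR2, combined with CMB and supernova data, prefers a dark energy that evolves and crosses the phantom divide [2].

Modified gravity offers another route to acceleration. In $f(Q)$ gravity the action depends on the non-metricity scalar $Q$ [3]. In $f(Q,\mathcal L_m)$ gravity it also depends freely on the matter Lagrangian [4]. Particular functions $f$ have been fitted to background data [4, 5], and to growth data in the quasi-static approximation [6].

A complementary approach parametrizes the pressure. Samaddar and Singh [7] combined the law $p(z)=\alpha+\beta z/(1+z)$ of Ref. [8] with $f=-Q+2\mathcal L_m+\gamma$. They reported $q_0=-0.255$, a transition at $z_{tr}=0.493$, and a link to inflation. Such a study tests one function and one pressure law, and leaves the stability of the solution open.

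These fits use the connection branch with $Q=6H^2$. In $f(Q)$ gravity this branch is strongly coupled, while a different branch has an explicit ghost [9–11]. Heisenberg, Hohmann and Kuhn [10] concluded that outside the latter branch the ghost can be avoided at the cost of strong coupling, and left non-minimal couplings open. Rao, Liu and Geng [11] found a linear ghost on all flat branches for a coupling $\mathcal C(\phi)Q$ to a canonical scalar. For $f_{QQ}\ne0$, however, they found only strong coupling on the branch $Q=6H^2$. Most recently, Beltrán Jiménez, Jiménez Cano and Koivisto [12] argued that matter couplings do not help, and expected the ghost on this branch to lie among the modes hidden at linear order.

We show that a ghost is already present in the *linear* spectrum of this branch, for every $f(Q,\mathcal L_m)$ with time-dependent $f_Q$. We also obtain the propagation speeds and solve the remaining case of constant $f_Q$. Together these give a necessary and sufficient condition on $p(z)$ for the whole theory. The resulting inequality is familiar for barotropic fluids in General Relativity (GR) [13, 14]. What is new is that no choice of $f$ evades it.

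Section 2 sets up the theory, and Section 3 derives the scalar action. Section 4 proves the stability theorems. Section 5 applies them to the cosmological parameters, and Section 6 to the energy conditions and slow roll. Section 7 concludes.

## 2 Analytical formulation for a general function $f(Q,\mathcal L_m)$

We set $8\pi G=c=1$ and take $f$ smooth. Matter consists of $r$ barotropic fluids with number densities $n_I$, each described by comoving labels [15]. The action is

$$S=\int\!\sqrt{-g}\,F(Q,n_1,\dots,n_r)\,d^4x,\qquad F=f(Q,\mathcal L_m),\qquad \mathcal L_m=-\sum_I\rho_I(n_I),\tag{1}$$

with pressures $p_I=n_I\rho_I'-\rho_I$. Ref. [7] writes $\mathcal L_m=+\rho$. Since $\mathcal L_m$ cancels from its Friedmann equations, that model is included here.

We use coincident coordinates $(\xi,x^i)$, in which the connection vanishes. The connection equation then follows from the metric and fluid equations. In terms of the Levi-Civita curvature $\mathring R$,

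$$-\sqrt{-g}\,Q=\sqrt{-g}\,\mathring R-\partial_\mu\mathcal W^\mu,\qquad \mathcal W^\mu=-|g|^{-1/2}\partial_\nu\big(|g|g^{\mu\nu}\big).\tag{2}$$

The background is $ds^2=-dt^2+a^2d\mathbf x^2$ with $\xi=\xi(t)$, so $Q=6H^2$ and $n_I\propto a^{-3}$. On it we define

$$\varphi=-f_Q,\qquad w_I=-n_IF_{n_I},\qquad \eta_I=n_IF_{Qn_I},\qquad C_{IJ}=-n_In_JF_{n_In_J},$$

$$\Delta=\varphi-2Qf_{QQ},\qquad s=3H+\ddot\xi/\dot\xi .\tag{3}$$

Thus $w_I=f_{\mathcal L_m}(\rho_I+p_I)$ and $\eta_I=-f_{Q\mathcal L_m}(\rho_I+p_I)$. A fluid quantity without an index denotes a sum, as in $w=\sum_Iw_I$. A centred dot denotes contraction, as in $w\cdot\theta=\sum_Iw_I\theta_I$.

Varying the lapse and the scale factor gives the Friedmann equations of Ref. [4],

$$F+2\varphi Q=0,\qquad 4(\varphi H)^{\displaystyle\cdot}=-w.\tag{4}$$

The function $s(t)$ does not appear, so **the field equations leave it arbitrary**. The chain rule gives

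$$\dot\varphi=-f_{QQ}\dot Q+3H\eta,\qquad \varpi_I\equiv a^{-3}(a^3w_I)^{\displaystyle\cdot}=-\eta_I\dot Q-3H\sum_JC_{IJ}.\tag{5}$$

Combining (4) and (5), with $\dot Q=12H\dot H$, we find

$$\dot\varphi=\frac{3H(\rho+p)}{\Delta}\big(f_{\mathcal L_m}f_{QQ}+f_Qf_{Q\mathcal L_m}\big).\tag{6}$$

We call a background **regular** if $H>0$, $\varphi>0$, all $w_I>0$, and $\Delta\ne0$. Here $\varphi>0$ is the no-ghost condition for gravitons [9, 11], and $w_I>0$ gives each fluid positive inertia. The condition $\Delta\neq0$ lets the first Friedmann equation determine $H$. All backgrounds below are regular.

The effective density and pressure are

$$\rho_{\rm eff}=3H^2,\qquad p_{\rm eff}=-2\dot H-3H^2 .\tag{7}$$

## 3 Scalar perturbations without the quasi-static approximation

### 3.1 The quadratic action

The most general scalar perturbation with wave vector along $x^1$ has the form

$$ds^2=-N^2d\xi^2+e^{2\Lambda}(dx^1+b\,d\xi)^2+e^{2M}\big[(dx^2)^2+(dx^3)^2\big].$$

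Let a prime now denote $\partial_1$, and put

$$\mathcal V=e^{\Lambda+2M},\quad \sigma=\frac{\mathcal V}{N},\quad K_1=\frac{\partial_\xi\Lambda-b\Lambda'-b'}{N},\quad K_2=\frac{\partial_\xi M-bM'}{N},\quad K=K_1+2K_2 .$$

The ingredients of (2) are

$$\mathcal W^0=2\mathcal VK+\sigma b',\qquad \mathcal W^1=-2b\mathcal VK-\sigma\partial_\xi b-e^{2M-\Lambda}(2N'+4NM'),$$

$$\sqrt{-g}\mathring R=N\mathcal V\big({}^3\!R-4K_1K_2-2K_2^2\big)+2\partial_\xi(\mathcal VK)-2\big(b\mathcal VK+e^{2M-\Lambda}N'\big)',$$

where ${}^3\!R=e^{-2\Lambda}(4\Lambda'M'-4M''-6M'^2)$. They give the exact identity

$$-\sqrt{-g}\,Q=\tfrac23N\mathcal V\big[(K_1-K_2)^2-K^2\big]+e^{2M-\Lambda}\big(2NM'^2+4N'M'\big)+\sigma'\partial_\xi b-b'\partial_\xi\sigma .\tag{8}$$

The general ADM decomposition is discussed in Ref. [16].

We replace $F(Q,n)$ by $F(\Psi,n)+\Phi(\Psi-Q)$. This is equivalent to (1) even when $f_{QQ}=0$. We then pass to cosmic time, and from here on $N$, $b$ and $\sigma$ refer to $t$. Only the last two terms of (8) are not invariant under this change. After multiplication by $\Phi$ and integration by parts, they become

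$$b\big[\Phi'(\dot\sigma+\sigma\ddot\xi/\dot\xi)-\dot\Phi\sigma'\big].\tag{9}$$

The perturbations are defined by

$$N=1+A,\quad M=\ln a+\mu,\quad \mathcal V=a^3e^u,\quad \Phi=\varphi+\chi,\quad \Psi=6H^2+\psi .$$

The first label of fluid $I$ is $x^1+\pi_I$. With $\theta_I=u-\pi_I'$, its density to second order is

$$\delta\ln n_I=-\theta_I-\tfrac12\pi_I'^2-\tfrac12a^2(\dot\pi_I-b)^2 .$$

We also put

$$X=\dot u-b',\qquad Y=X-3HA,\qquad m=\dot\mu-HA .$$

Then $NK=3HN+Y-bu'$ exactly, and $K_1-K_2=Y-3m$ to first order.

Two groups of terms in the expansion need the background equations. First, by (4),

$$a^3e^u\big[NF-4H\varphi(Y-bu')\big]=-w\,a^3e^u+\text{total derivative},$$

where $F$ takes its background value. This contributes $-\frac12wu^2$ at second order. Second, the fluid terms contain

$$\sum_Iw_I\big(u\theta_I+\tfrac12\pi_I'^2-\tfrac12\theta_I^2\big)=\tfrac12wu^2 ,$$

which cancels it.

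For a real Fourier mode with $\kappa=k/a\neq0$, what remains is $S^{(2)}=\int dt\,a^3L$, with

$$\begin{aligned}L={}&-4\varphi mY+6\varphi m^2-4H\chi Y+2\kappa^2\varphi\mu(\mu+2A)+A\,w\cdot\theta\\&+\sum_I\frac{w_I}{2\kappa^2}(\dot\theta_I-X)^2+Z(\dot u-X)+\mathcal U(\chi,\psi,\theta).\end{aligned}\tag{10}$$

Here

$$Z=\dot\varphi(u-A)-s\chi,\qquad \mathcal U=\chi\psi+\tfrac12f_{QQ}\psi^2-\psi\,\eta\cdot\theta-\tfrac12\theta\cdot C\cdot\theta .\tag{11}$$

The term in $Z$ comes from (9). As a check, the shift enters $\delta Q$ with the factor $4H-s$, and the lapse enters the shift equation with the factor $4H\varphi+\dot\varphi$. Both agree with Eqs. (37) and (42) of Ref. [11].

### 3.2 First-order form

We trade $b$ for $Y$ and impose $m=\dot\mu-HA$ with a multiplier $P_\mu$. Each fluid kinetic term is rewritten as $P_I(\dot\theta_I-X)-\kappa^2P_I^2/2w_I$, and $P=\sum_IP_I$. The field $Y$ is then a multiplier, and it sets $m=-(P+Z+4H\chi)/4\varphi$. This leaves

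$$L=P_\mu\dot\mu+\sum_IP_I\dot\theta_I+Z\dot u-A\mathcal C-P_\mu m+6\varphi m^2+2\kappa^2\varphi\mu^2-\sum_I\frac{\kappa^2P_I^2}{2w_I}+\mathcal U,\tag{12}$$

$$\mathcal C=H(P_\mu+3P+3Z)-w\cdot\theta-4\kappa^2\varphi\mu .$$

Next we trade $P_\mu$ for $\mathcal C$ and separate out a time displacement $T$:

$$\mu=HT,\quad \theta_I=\vartheta_I+3HT,\quad u=\upsilon+3HT,$$

$$P_I=\Pi_I+w_IT,\quad \chi=\hat\chi+\dot\varphi T,\quad \psi=\hat\psi+\dot QT .$$

With $\Theta=\Pi+Z$, Eq. (4) gives

$$m=\dot HT-\frac{\Theta+4H\hat\chi}{4\varphi},\qquad P_\mu=\frac{\mathcal C+w\cdot\vartheta}{H}+4\kappa^2\varphi T-3\Theta .$$

After integration by parts with weight $a^3$, the first three terms of (12) give $\mathcal C\dot T+\sum_I\Pi_I\dot\vartheta_I+Z\dot\upsilon$ plus the first row of the table below. The other rows list the remaining dependence on $T$, apart from the term $-A\mathcal C$. The last row uses (5).

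| Origin | Coefficient of $T$ | Coefficient of $T^2$ |
|---|---|---|
| time derivatives | $\frac{\dot H}{H}(\mathcal C+w\cdot\vartheta)-\varpi\cdot\vartheta$ | $\frac32(w\dot H-H\varpi)-2\kappa^2(\varphi H^2+\dot\varphi H-\varphi\dot H)$ |
| $-P_\mu m+6\varphi m^2$ | $\kappa^2(\Theta+4H\hat\chi)-\frac{\dot H}{H}(\mathcal C+w\cdot\vartheta)-\dot Q\hat\chi$ | $6\varphi\dot H^2-4\kappa^2\varphi\dot H$ |
| $\mu^2$ and $P_I^2$ terms | $-\kappa^2\Pi$ | $\kappa^2(2\varphi H^2-\frac12w)$ |
| $\mathcal U$ | $\dot Q\hat\chi+\varpi\cdot\vartheta$ | $\frac12(\dot Q\dot\varphi+3H\varpi)$ |

The coefficients of $T$ sum to $\kappa^2(Z+4H\hat\chi)$. Those of $T^2$ sum to $(6\dot H-2\kappa^2)[(\varphi H)^{\displaystyle\cdot}+w/4]$, which vanishes by (4). Hence

$$\begin{aligned}L={}&\mathcal C(\dot T-A)+Z\dot\upsilon+\sum_I\Big(\Pi_I\dot\vartheta_I-\frac{\kappa^2\Pi_I^2}{2w_I}\Big)-\frac{3\Theta^2}{8\varphi}+\frac{(\mathcal C+w\cdot\vartheta)(\Theta+4H\hat\chi)}{4\varphi H}\\&+\kappa^2T(Z+4H\hat\chi)+\frac Q\varphi\hat\chi^2+\mathcal U(\hat\chi,\hat\psi,\vartheta).\end{aligned}\tag{13}$$

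This expression is exact for every $k\ne0$, whether or not $\dot\varphi$ vanishes.

## 4 Stability constraints on the function $f$ and on the pressure

### 4.1 Time-dependent $f_Q$

If $\dot\varphi\ne0$, Eq. (11) lets us use $Z$ as an independent field in place of $A$:

$$A=\upsilon+(3H-s)T-(Z+s\hat\chi)/\dot\varphi .$$

Define

$$\nu_I=\frac{w_I}{4\varphi H},\qquad c_1=\frac1{4H}\Big(\frac1\varphi+\frac s{\dot\varphi}\Big),\qquad c_2=\frac{4H-s}{4H\dot\varphi},$$

and replace $T$ by

$$\tau=\kappa^2T+\nu\cdot\vartheta+c_1\mathcal C .\tag{14}$$

The terms of (13) linear in $\hat\chi$ become $4H\tau\hat\chi$. The terms coupling $Z$ to $T$, $\vartheta$ and $\mathcal C$ become $Z(\tau+c_2\mathcal C)$. The reduction then takes four steps.

1. The term $\mathcal C[\dot T+(s-3H)T]$ equals, up to a total derivative,
$$\kappa^{-2}\big[\mathcal C(\partial_t+s-H)(\tau-\nu\cdot\vartheta)-\tfrac12\mathcal A\,\mathcal C^2\big],\qquad \mathcal A=\dot c_1+(2s-7H)c_1 .$$

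2. The field $\upsilon$ appears only in $Z\dot\upsilon-\mathcal C\upsilon$, so it imposes $\mathcal C=-\dot Z-3HZ$. Up to a total derivative,
$$c_2\mathcal CZ-\frac{3Z^2}{8\varphi}=-\tfrac12\mathcal BZ^2,\qquad \mathcal B=\frac3{4\varphi}-\dot c_2+3Hc_2 .$$

3. The $\Pi_I$ are auxiliary. Their Hessian is $-(\kappa^2\delta_{IJ}/w_I+3/4\varphi)$, and their sources are
$$D_I=\dot\vartheta_I+\nu\cdot\vartheta+\frac{\mathcal C}{4\varphi H}-\frac{3Z}{4\varphi}.$$

4. The pair $(\hat\chi,\hat\psi)$ is auxiliary. Its Hessian has determinant $-\Delta/\varphi\neq0$, and its sources are $(4H\tau,-\eta\cdot\vartheta)$.

Eliminating these fields gives the exact action for $y=(Z,\tau,\vartheta_1,\dots,\vartheta_r)$:

$$\boxed{\begin{aligned}\kappa^2L={}&\mathcal C(\partial_t+s-H)(\tau-\nu\cdot\vartheta)-\tfrac12\mathcal A\,\mathcal C^2\\&+\tfrac12\sum_Iw_ID_I^2-\frac{3(w\cdot D)^2}{8\varphi\kappa^2+6w}-\tfrac12\kappa^2\,y^{\mathsf T}\mathbf Vy ,\end{aligned}}\tag{15}$$

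where $\mathcal C=-\dot Z-3HZ$ and

$$y^{\mathsf T}\mathbf Vy=\mathcal BZ^2-2Z\tau+\vartheta\cdot C\cdot\vartheta-\frac{16\varphi H^2f_{QQ}\tau^2+8\varphi H\tau\,\eta\cdot\vartheta+2Q(\eta\cdot\vartheta)^2}{\Delta}.\tag{16}$$

At large $k$ the equations of motion are $\mathbf K\ddot y+\kappa^2\mathbf Vy=O(|\dot y|+|y|)$, with

$$y^{\mathsf T}\mathbf Ky=\mathcal KZ^2-2Z\tau+\sum_Iw_I\vartheta_I^2,\qquad \mathcal K=\frac{w}{16\varphi^2H^2}-\mathcal A .\tag{17}$$

The squared propagation speeds $x$ are therefore the roots of

$$\det(x\mathbf K-\mathbf V)=(x\mathcal K-\mathcal B)\,G(x)-(x-1)^2E(x).\tag{18}$$

Here $\mathbf w=\mathrm{diag}(w_I)$, $\hat C_{IJ}=C_{IJ}-2Q\eta_I\eta_J/\Delta$, and

$$E=\det(x\mathbf w-\hat C),\qquad G=\frac{16\varphi H^2}{\Delta}\,E\Big[f_{QQ}-\frac\varphi\Delta\,\eta\cdot(x\mathbf w-\hat C)^{-1}\cdot\eta\Big].\tag{19}$$

Both $E$ and $G$ are polynomials in $x$.

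A root outside $[0,\infty)$ is a *gradient instability*. To see that it causes growth, write the equations for $U=(ky,\dot y)$ as $\dot U=[k\mathbf M(t)+O(1)]U$. At the instant in question $\mathbf M$ has an eigenvalue with positive real part. Choose $\varepsilon>0$ smaller than all such real parts.

The inertia theorem [17] then gives a Hermitian matrix $\mathbf H$, with a positive direction, such that $(\mathbf M-\varepsilon)^\dagger\mathbf H+\mathbf H(\mathbf M-\varepsilon)>0$. This inequality persists on a short time interval. For large $k$ it gives $(U^\dagger\mathbf HU)^{\displaystyle\cdot}\ge2\varepsilon k\,U^\dagger\mathbf HU$. Some solutions thus grow at least as fast as $e^{\varepsilon kt}$.

**Theorem 1.** *Suppose $\dot f_Q\ne0$ at time $t_0$ on a regular background. Then at $t_0$:*

*(a) For every $k\ne0$ there are $r+2$ scalar modes, and the kinetic matrix of (15) has exactly one negative eigenvalue.*

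*(b) At short wavelengths, either there is a gradient instability, or $\mathbf K^{-1}\mathbf V$ is not diagonalizable (strong hyperbolicity fails), or one mode carries negative energy. In the last case this mode has non-zero speed, except possibly for one value of $\dot s(t_0)$ at given $s(t_0)$.*

*(c) One can change $s$ by a uniformly arbitrarily small amount, on an arbitrarily short interval around $t_0$, so that a gradient instability appears. The result is still an exact solution, with the same metric and fluids.*

*Proof.* (a) Use the independent velocities $\dot Z$, $\dot\tau-\nu\cdot\dot\vartheta$ and $\dot\vartheta_I-\dot Z/4\varphi H$. The first two have kinetic matrix

$$\begin{pmatrix}-\mathcal A&-1\\-1&0\end{pmatrix},$$

whose determinant is $-1$. The others form a separate block. That block is positive definite, because $(w\cdot D)^2\le w\sum_Iw_ID_I^2$ and $\varphi>0$.

(b) Suppose $\mathbf K^{-1}\mathbf V$ is diagonalizable with eigenvalues $x\ge0$. It is self-adjoint with respect to $\mathbf K$, so it has a $\mathbf K$-orthogonal eigenbasis. By (17), exactly one basis vector has negative norm. Its amplitude $\zeta$ has energy proportional to $-(\dot\zeta^2+x\kappa^2\zeta^2)$.

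By (17) again, a vector of negative norm has $Z\neq0$. Zero speed therefore requires a null vector of $\mathbf V$ with $Z\ne0$. The matrix $\mathbf V$ depends on $\dot s$ only through $\mathcal B$. If $y_1$ and $y_2$ are such null vectors for the values $\mathcal B_1$ and $\mathcal B_2$, then

$$0=y_2^{\mathsf T}(\mathbf V_1-\mathbf V_2)y_1=(\mathcal B_1-\mathcal B_2)Z_1Z_2 .$$

So at most one value of $\mathcal B$ is exceptional. Since $\partial\mathcal B/\partial\dot s=1/(4H\dot\varphi)\ne0$, at most one value of $\dot s$ is exceptional.

(c) Add to $s$ a cutoff function times $\epsilon\sin[(t-t_0)/\epsilon^2]$. This leaves (4) and $s(t_0)$ unchanged, and makes $\dot s(t_0)$ arbitrarily large as $\epsilon\to0$. Since $\partial\mathcal K/\partial\dot s=-1/(4H\dot\varphi)$, Eq. (18) gives

$$\frac{\det(x\mathbf K-\mathbf V)}{\dot s}\longrightarrow-\frac{(x+1)\,G(x)}{4H\dot\varphi}.$$

By (5), $\dot\varphi\ne0$ requires $f_{QQ}\ne0$ or $\eta\ne0$. The large-$x$ expansion of (19) then shows that $G$ is not identically zero. By Hurwitz's theorem, one root of (18) tends to $-1$. ∎

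The sign of a kinetic matrix can change under a canonical transformation [18]. For this reason (b) is needed in addition to (a), and a test in the original metric variables need not be decisive. For a wave with frequency proportional to $k$, the sign of the energy is the sign of its conserved symplectic norm. It therefore does not depend on the variables used.

Two examples illustrate (18).

- **Conformal time.** If $\xi$ is conformal time, then $s=2H$ and $c_1-c_2=1/(4\varphi H)$. Equation (4) gives $\mathcal K=\mathcal B$, so one mode is exactly luminal for every $f$.
- **Cosmic time.** Take $\xi=t$ and $f=-Q+\lambda Q^2+2\mathcal L_m$ with dust. To leading order in $\lambda$ we have $\dot\varphi=36\lambda H^3$, $\mathcal K=-21H/8\dot\varphi$ and $\mathcal B=-3H/8\dot\varphi$. The two extra modes obey $3x^2+x+2=0$. Its roots are complex, so the instability persists however small $\lambda\neq0$ is.

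The proof used no special form of $F(Q,n_I)$. It therefore also covers a single fluid with $\mathcal L_m=p(h)$, where $h$ is the norm of the gradient of the velocity potential. One uses $F=f-h\,\partial_hf$ as a function of $Q$ and $n=\partial_hf$, provided $\partial_h^2f\ne0$.

### 4.2 Constant $f_Q$

Now let $\dot\varphi=0$ on an interval. Then $Z=-s\chi$, and $A$ remains an independent field in (13). The equations for $A$, $T$ and $\upsilon$ give

$$\mathcal C=0,\qquad (4H-s)\chi=0,\qquad (a^3s\chi)^{\displaystyle\cdot}=0 .$$

Hence $\chi=0$ unless $s\equiv4H$. In that special case $\chi\propto1/(a^3H)$ acts as a prescribed source and does not change the speeds.

The equation for $\mathcal C$ fixes $A$. The equation for $\chi$ fixes the combination $(4H-s)\kappa^2T-s\dot\upsilon$, whose two coefficients never vanish together. Neither equation restricts the fluids.

By (5), and because $\eta_I\propto w_I$, we have $\eta_I=f_{QQ}\dot Qw_I/(3Hw)$. Completing the square in $\hat\psi$ leaves

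$$L=\sum_I\Big[\Pi_I(\dot\vartheta_I+\nu\cdot\vartheta)-\frac{\kappa^2\Pi_I^2}{2w_I}\Big]-\frac{3\Pi^2}{8\varphi}-\tfrac12\vartheta\cdot C^{\rm eff}\cdot\vartheta,\tag{20}$$

$$C^{\rm eff}_{IJ}=C_{IJ}+f_{QQ}\Big(\frac{\dot Q}{3Hw}\Big)^2w_Iw_J .$$

This is the action for fluids in GR with squared Planck mass $\varphi$. Its kinetic matrix is positive, and its squared speeds are the eigenvalues of $\mathbf w^{-1}C^{\rm eff}$.

Equation (4) now reads $w=2\varphi(\rho_{\rm eff}+p_{\rm eff})$, so $\varpi=2\varphi\,\dot p_{\rm eff}$. Using (5),

$$\frac1w\sum_{I,J}C^{\rm eff}_{IJ}=-\frac{\varpi}{3Hw}=\frac{dp_{\rm eff}}{d\rho_{\rm eff}} .\tag{21}$$

The left side is the Rayleigh quotient of the vector $(1,\dots,1)$. The smallest squared speed is therefore at most $dp_{\rm eff}/d\rho_{\rm eff}$.

### 4.3 The allowed expansion histories

We call a regular background **stable** if its reduced scalar action has neither a ghost nor a gradient instability.

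**Theorem 2.** *A smooth expansion history $H(z)>0$ on a redshift interval is produced by a stable background of some theory (1) if and only if*

$$\boxed{\ \dot H<0\qquad\text{and}\qquad \frac{dp_{\rm eff}}{dz}\ge0\ }\tag{22}$$

*throughout the interval. On every stable background $f_Q$ is constant, so $f_{\mathcal L_m}f_{QQ}+f_Qf_{Q\mathcal L_m}=0$ along the solution.*

*Proof.* Theorem 1 forces $\dot\varphi=0$, and (6) gives the last statement. Equation (4) then gives $\dot H=-w/4\varphi<0$, so $\rho_{\rm eff}$ increases with $z$. By (21), the absence of a gradient instability requires $dp_{\rm eff}/d\rho_{\rm eff}\ge0$.

Conversely, suppose (22) holds. Take $f=-Q+2\mathcal L_m$ and one fluid with $\rho(n)=3H^2$ at $n=(1+z)^3$. This is GR, with $\varphi=\Delta=1$ and $w=-4\dot H>0$. Its squared sound speed is $dp_{\rm eff}/d\rho_{\rm eff}\ge0$. ∎

By Theorem 1(c), the conclusion survives even if ghosts are tolerated. It is enough to require that no gradient instability appear under small changes of the undetermined function $s$.

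In terms of the jerk, $j=1-\dot p_{\rm eff}/2H^3$, the second condition in (22) is $j\ge1$. The theorem excludes, for example:

- every $f=f_1(Q)+f_2(\mathcal L_m)$ with $f_1''\ne0$ on the solution, including Models II and III of Ref. [6] away from their GR limit;
- every $f=f_1(\mathcal L_m)\,Q+f_2(\mathcal L_m)$ with $f_1'\ne0$ on the solution.

## 5 Cosmological parameter dynamics

### 5.1 Deceleration parameter

We have $6H^2q=\rho_{\rm eff}+3p_{\rm eff}$. By (22) the right side increases strictly with $z$. A stable Universe therefore has at most one transition, and it runs from deceleration to acceleration.

For $z\ge0$, Eq. (22) gives $p_{\rm eff}\ge H_0^2(2q_0-1)$. We insert this into the continuity equation,

$$\frac{d}{dz}\frac{\rho_{\rm eff}}{(1+z)^3}=\frac{3p_{\rm eff}}{(1+z)^4},$$

and integrate. The result is

$$3H^2q\ge H_0^2\big[(1+q_0)(1+z)^3-(1-2q_0)\big].$$

For $-1<q_0<0$ it follows that

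$$z_{tr}\le\Big(\frac{1-2q_0}{1+q_0}\Big)^{1/3}-1 .\tag{23}$$

The bound is sharp, since $\Lambda$CDM attains it.

For $q_0=-0.255$ it gives $z_{tr}<0.27$. The pair $(q_0,z_{tr})=(-0.255,\,0.493)$ reported in Ref. [7] is therefore out of reach of every stable model (1).

### 5.2 Evolution of energy density and pressure

For $p=\alpha+\beta z/(1+z)$, the continuity equation gives

$$\rho=-(\alpha+\beta)+\frac{3\beta}{4(1+z)}+c\,(1+z)^3,\tag{24}$$

with $c$ an integration constant. Equation (20) of Ref. [7] instead solves the continuity equation for the pressure $(1+z)\,p(z)$. Its Eq. (32) also gives $q_0=\frac12+(2\alpha+\gamma)/4H_0^2$, which is $0.500$ at the quoted best fit. We therefore do not use those fitted values.

In the linear model, $\rho_{\rm eff}=\rho-\gamma/2$ and $p_{\rm eff}=p+\gamma/2$. The parameters $\alpha$ and $\gamma$ thus enter only through $\alpha+\gamma/2$ and cannot be measured separately.

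Now take any $f$ whose effective pressure has this form. Put $\Omega=\frac23(1+q_0)$ and $\hat\beta=\beta/3H_0^2$. Then

$$\frac{H^2}{H_0^2}=1+\Big(\Omega+\frac{\hat\beta}4\Big)\big[(1+z)^3-1\big]-\frac{3\hat\beta}{4}\frac z{1+z},\tag{25}$$

$$\frac{dp_{\rm eff}}{d\rho_{\rm eff}}=\frac{4\hat\beta a^4}{3\,[4\Omega+\hat\beta(1-a^4)]}.\tag{26}$$

By Theorem 2, a stable realization for all $z\ge0$ exists exactly when $\Omega>0$ and $\beta\ge0$. If $\beta>0$, the condition $\dot H<0$ fails at $a^4=1+4\Omega/\hat\beta$. Only $\beta=0$, which is $\Lambda$CDM, stays stable forever.

A stronger limit follows when there is a single fluid, as in Ref. [7]. We use the Jeans argument of Ref. [19]; a related effect drives the growth bound of Ref. [6]. The sound speed $c_s^2$ is now given by (26). With $v=\Pi/w$, $\delta=\vartheta-3Hv$ and $\nu=-\dot H/H$, the action (20) gives

$$\dot v=\nu v-c_s^2\delta,\qquad \dot\delta=\kappa^2v+(3Hc_s^2-\nu)\delta .$$

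Eliminating $v$,

$$\ddot\delta+(2-3c_s^2)H\dot\delta+\Big[c_s^2(\kappa^2-6H^2)+(1-3c_s^2)\dot H-3H\,(c_s^2)^{\displaystyle\cdot}\Big]\delta=0 .\tag{27}$$

From (26), $(c_s^2)^{\displaystyle\cdot}=H(4+3c_s^2)c_s^2$, and today $c_s^2=\hat\beta/3\Omega$. For $c_s^2\le1$, the bracket in (27) is today at least

$$c_s^2(k^2-27H_0^2)-\tfrac32\Omega H_0^2 .$$

Gravity overcomes pressure only if the bracket is negative. Requiring this at a wavenumber with $k^2>27H_0^2$ gives

$$0\le\hat\beta<\frac{9\Omega^2}{2\,(k^2/H_0^2-27)} .\tag{28}$$

For $\Omega=0.3$ and $k=0.1\,h\,\mathrm{Mpc}^{-1}$, the upper limit is about $4.5\times10^{-6}$. It follows from the stated clustering requirement and is not a statistical confidence limit.

### 5.3 Equation of state parameter

Neglect radiation and split $\rho_{\rm eff}$ into dust and a dark energy with $\rho_{\rm de}>0$. For any choice of the dust density, $p_{\rm de}=p_{\rm eff}$ and

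$$\frac{d}{dt}\big[a^3(\rho_{\rm de}+p_{\rm de})\big]=a^3\dot p_{\rm eff}\le0 .$$

Hence $\omega_{\rm de}$ can never pass from below $-1$ to above $-1$ as time increases. The same one-way restriction was recently found for shift-symmetric dark sectors [20].

For $\omega_{\rm de}=\omega_0+\omega_a(1-a)$, the pressure obeys $\dot p_{\rm eff}=-H\rho_{\rm de}[a\omega_a+3\omega_{\rm de}(1+\omega_{\rm de})]$. Stability today therefore requires

$$\omega_a+3\omega_0(1+\omega_0)\ge0 .\tag{29}$$

This fails on the entire region $-1\le\omega_0\le0$, $\omega_a<0$, where the solutions favoured by DESI DR2 lie [2]. If that evolution is confirmed, it will rule out all stable backgrounds considered here, whatever the function $f$.

## 6 Energy conditions and slow-roll dynamics

The first inequality in (22) is the strict null energy condition for the effective fluid. By Section 5.1, the strong energy condition is violated exactly for $z<z_{tr}$.

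The first slow-roll parameter is $\epsilon_1=-\dot H/H^2=1+q$. Once $\epsilon_1<1$, it cannot return to $1$, because $H^2q$ decreases strictly with time. An inflationary phase could therefore never end in a decelerating era. No stable model (1) can unify inflation with the present acceleration.

## 7 Conclusion

We have characterized the stable expansion histories of $f(Q,\mathcal L_m)$ gravity on the branch $Q=6H^2$, for arbitrary $f$ and any number of barotropic fluids. The exact action (15) shows that a time-dependent $f_Q$ always brings a ghost into the linear spectrum. The speeds of the extra modes depend on a connection function that the field equations leave free, and arbitrarily small changes of it produce growth at a rate proportional to $k$.

The histories that survive are exactly those with $\dot H<0$ and $dp_{\rm eff}/dz\ge0$. They obey the sharp bound (23), and they allow neither the DESI-type phantom crossing nor an exit from inflation. For the pressure law of Refs. [7, 8], stability fixes the sign of $\beta$, and single-fluid clustering gives the limit (28).

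The analysis is linear and is restricted to regular, spatially flat backgrounds on this branch. We have not treated the other connection branches, viscous matter or scalar fields with potentials, and we have not performed a new fit to data. For nonlinear $f$, passing our test does not settle the separate question of strong coupling [9, 12]. Every history allowed by Theorem 2 is, however, already realized in GR.
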